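# Scaling Violations in Deep Inelastic Scattering on Ultracold Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dynamic structure factor of a Bose gas with zero-range interactions at large wave vector $q$, through second order beyond the impulse approximation and for arbitrary scattering length. The first correction is of relative order $1/q$, survives at unitarity, and measures the mean removal energy of an atom. Final-state interactions begin at relative order $q^{-2}\ln q$. They are fixed by the two-body density matrix along the path of the struck atom, and their logarithm obeys an evolution equation whose source is the first correction. Matching to the operator product expansion gives one formula for the quasifree and multiparticle regimes. It reduces the error of the description by Hofmann and Zwerger from $O(q^{-2})$ to $O(q^{-4})$, up to logarithms. A condensate adds a third regime: a Lorentzian line with a width of order $1/q$, whose shift from the recoil energy tends to minus the chemical potential. We obtain its position and width through order $q^{-2}$, with the Efimov oscillations in closed form, and show that the known contact formula for the line shift holds only at leading order in the gas parameter. The expansion carries over to Fermi gases.

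## I. INTRODUCTION

In high-energy physics, Bjorken scaling established the parton model, but it was the calculable violation of scaling that made deep inelastic scattering a precision tool [1]. The counterpart of the parton model in quantum fluids is the impulse approximation (IA) of Hohenberg and Platzman [2], in which the probe strikes one atom that then recoils freely. Its corrections have been studied for half a century, mainly for $^4$He and nuclei. They depend on the details of the potential and, for strong short-range forces, are usually obtained from partial resummations.

In the present work, we show that the scaling violations of ultracold gases can be calculated order by order in $1/q$, and we give the first two orders completely. We set $\hbar=m=1$, take $\mathbf q$ along $z$, and write $\varepsilon_q=q^2/2$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The dynamic structure factor is

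$$
S(\omega,q)=-\frac1\pi\,\mathrm{Im}\,R,\qquad 
R=\frac1V\Big\langle\rho_{\mathbf q}\,\frac1{\omega+E-H+i0}\,\rho_{\mathbf q}^\dagger\Big\rangle , \tag{1}
$$

where the average runs over initial eigenstates of energy $E$. We denote by $k_s$ the largest wave number that characterizes the state, such as $n^{1/3}$, the inverse thermal wavelength, or the binding momentum of any clusters present. Momenta of order $k_s$ are called soft and those of order $q\gg k_s$ hard.

Hofmann and Zwerger (HZ) [3] identified two regimes in terms of the variables

$$
y=\frac{\omega-\varepsilon_q}{q},\qquad Z=\frac{2y}{q}. \tag{2}
$$

In the quasifree regime $|y|\sim k_s$, the IA gives $S\simeq J_0(y)/q$, with

$$
J_0(y)=\frac1{4\pi^2}\int_{|y|}^\infty dk\,k\,n_k \tag{3}
$$

and $n_k$ the momentum distribution. In the multiparticle regime $|Z|\sim1$, the operator product expansion (OPE) gives $S\simeq \mathcal C\,J_{\rm OPE}(Z)/q^3$, where $\mathcal C$ is the contact density [4–6]. HZ showed that the leading terms of the two forms join smoothly. They estimated the corrections to the IA as $O(1/qa)$, with $a$ the scattering length, but did not calculate them. From the $1/Z^2$ singularity of the OPE they also inferred a complex shift of the single-particle peak,

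$$
\Pi_{\rm HZ}=\frac{\mathcal C}{n}\Big[\frac{\tau_q}{8\pi^2a^2}-\frac1{4\pi a}-\frac{iq}{8\pi}\Big],\qquad 
\tau_q=\frac{4\pi}{a^{-1}+iq/2}. \tag{4}
$$

Here $\tau_q$ is the two-body $T$ matrix at relative momentum $q/2$.

Several ideas that we use come from earlier work. For smooth potentials, Gersch, Rodriguez and Smith [7] expanded in $1/q$ by averaging a phase accumulated along a straight line over many-body density matrices. Resummations for strongly repulsive potentials were developed in Refs. [7,8], and the connection with removal energies is discussed in Ref. [9]. Recently, the suppression of final-state interactions was established for knockout from two- and three-body bound states [10]. The energy of a fast atom in a resonant gas was calculated by Nishida [6]. For a dilute condensate, the spectrum is known at leading order in $na^3$ for any $qa$ [11], and at the next order for $qa\ll1$ [12]. Ronen [13] conjectured that these two effects add, and Bragg experiments have probed the regime where both matter [14,15]. To our knowledge, no complete correction to the IA has been given for a many-body system with zero-range interactions.

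Our main result is the expansion

$$
S(\omega,q)=\frac{J_0(y)}{q}+\frac{J_1(y)}{q^2}+\frac{J_2(y,\ln q)}{q^3}+O(q^{-4}), \tag{5}
$$

where $J_1$ and $J_2$ are given in Eqs. (17) and (18) in terms of equal-time correlation functions. Here and below, error estimates are understood up to powers of $\ln q$. Equation (5) joins the OPE with no loss of accuracy, see Eq. (23). In a condensed gas, the delta peak of the IA is resolved into a Lorentzian with a pole at

$$
\omega_q-\frac{i\Gamma}{2}=\varepsilon_q-\mu+2n\tau_q-f(q/\kappa_*)\frac{\mathcal C}{q^2}+O(q^{-3}), \tag{6}
$$

where $\mu$ is the chemical potential and $\kappa_*$ the three-body parameter. The form of the contact term assumes $q|a|\gg1$, and we obtain its dependence on $\kappa_*$ analytically. Equation (6) supersedes Eq. (4). At unitarity, for example, Eq. (4) gives no shift and a width that grows like $q$. We find a shift $-\mu$ and a width that falls like $1/q$.

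Our derivation uses scale separation and exact few-body matching. It has the same status as the OPE: it is a systematic field-theoretic expansion under assumptions stated in Sec. II B, not a theorem of mathematical physics.

The paper is organized as follows. Section II derives Eq. (5). Section III checks it against the OPE and against perturbation theory for a weakly interacting gas, and constructs the uniform formula. Section IV treats the condensate line, Sec. V covers Fermi gases, and Sec. VI concludes. The two- and three-body calculations are given in the appendices.

## II. HIGH-MOMENTUM EXPANSION OF THE DYNAMIC STRUCTURE FACTOR

### A. Correlation functions

We consider bosons with the interaction $\frac g2\int\psi^\dagger\psi^\dagger\psi\psi$, renormalized to the scattering length $a$ and supplemented by the three-body parameter $\kappa_*$. The pair field $\Phi=g\psi\psi$ is finite in the zero-range limit, and $\mathcal C=\langle\Phi^\dagger\Phi\rangle$. The boundary condition and the equation of motion read [4,16]

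$$
\psi(\mathbf x+\tfrac{\mathbf r}2)\,\psi(\mathbf x-\tfrac{\mathbf r}2)=-\frac1{4\pi}\Big(\frac1r-\frac1a\Big)\Phi(\mathbf x)+O(r), \tag{7}
$$

$$
[\psi,H]=-\tfrac12\nabla^2\psi+\eta,\qquad \eta=\psi^\dagger\Phi . \tag{8}
$$

The three-body boundary condition adds no term to Eq. (8), because the inverse-square Efimov singularity is too weak to produce a delta function in six dimensions.

Acting on an eigenstate, Eq. (8) gives $(H-E+\varepsilon_k)\psi_{\mathbf k}|E\rangle=-\eta_{\mathbf k}|E\rangle$. The hole spectral function $P(k,x)=\langle\psi_{\mathbf k}^\dagger\,\delta(x-\varepsilon_k-H+E)\,\psi_{\mathbf k}\rangle$ therefore has the moments

$$
\int dx\,\{1,x,x^2\}\,P(k,x)=\{n_k,-K_k,M_k\},\qquad 
K_k=\langle\psi^\dagger_{\mathbf k}\eta_{\mathbf k}\rangle,\quad M_k=\langle\eta^\dagger_{\mathbf k}\eta_{\mathbf k}\rangle . \tag{9}
$$

These are real equal-time expectation values, with the large-$k$ limits $n_k\to\mathcal C/k^4$, $K_k\to-\mathcal C/k^2$ and $M_k\to\mathcal C$. We also need the Fourier transform of $K_k$ and the two-body density matrix on a line,

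$$
K(s)=\langle\psi^\dagger(s\hat z)\,\eta(0)\rangle,\qquad 
W(s,s')=\langle\psi^\dagger(s'\hat z)\,\psi^\dagger(0)\,\psi(0)\,\psi(-s\hat z)\rangle . \tag{10}
$$

By Eq. (7), both are singular at short distances. As $s\to0$, we have $K(s)\to-\mathcal C/4\pi s$ and $W(s,s')\to-K(s')/4\pi s$, and likewise for $s'\to0$. For a function $h(s)\to h_{-1}/s$, we define the finite part

$$
\mathrm{Pf}\!\int_0^\infty\! ds\,h(s)=\lim_{\delta\to0}\Big[\int_\delta^\infty\! ds\,h(s)+h_{-1}\ln\frac{\delta}{s_q}\Big],\qquad s_q=\frac{ie^{-\gamma}}{q}, \tag{11}
$$

where $\gamma$ is Euler's constant. In particular, $\mathrm{Pf}\int_0^\infty ds\,e^{-\beta s}/s=\ln(-iq/\beta)$. With $y\to y+i0$ understood, we set

$$
\hat K(y)=\mathrm{Pf}\!\int_0^\infty\! ds\,e^{iys}K(s),\qquad 
\hat W(y)=\mathrm{Pf}\!\int_0^\infty\! ds\;\mathrm{Pf}\!\int_0^\infty\! ds'\,e^{iy(s+s')}W(s,s'). \tag{12}
$$

### B. Effective theory of the struck atom

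We make three assumptions, all of which also underlie the results of HZ.

1. The state is stationary, homogeneous and isotropic. Losses are neglected, and hard momenta are occupied only through short-range correlations.
2. Processes confined to distances of order $1/q$ can be replaced by local operators with state-independent coefficients.
3. The scaling dimensions of $\psi$ and $\Phi$ are $3/2$ and $2$ [17]. Operators that annihilate three or more atoms have $\mathrm{Re}\,\Delta\ge5/2$, a value reached by the Efimov operator.

We first identify the intermediate states that are not local, using the classical picture of Coleman and Norton [18]. The second density operator in Eq. (1) must absorb all hard atoms at one point. Hard atoms that leave a common point with different velocities do not meet again. Such states contribute only for times of order $1/q^2$ and are therefore local. If $N$ atoms share the momentum $\mathbf q$ and move together, their energy is $\varepsilon_q/N$, which is resonant with $\omega\approx\varepsilon_q$ only for $N=1$.

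The only nonlocal hard state is thus a single atom with momentum $\mathbf q+O(k_s)$. As in heavy-quark effective theory [18], we describe it by a separate field $\Psi$, from which the factor $e^{i\mathbf q\cdot\mathbf x}$ has been removed:

$$
\begin{aligned}
H_{\rm eff}&=H+\int\Psi^\dagger\big[\varepsilon_q-i\mathbf q\cdot\nabla-\tfrac12\nabla^2+\lambda_1\psi^\dagger\psi+\lambda_2\Phi^\dagger\Phi+\dots\big]\Psi,\\
\rho_{\mathbf q}^\dagger&\to\int\Psi^\dagger(\psi+c\,\eta+\dots),\qquad 
\rho_{\mathbf q}\to\int(\psi^\dagger+c\,\eta^\dagger+\dots)\Psi .
\end{aligned} \tag{13}
$$

In addition, $R$ contains local terms $d\,\mathcal C+\dots$. The coefficients are complex because hard on-shell states have been eliminated. The coefficient $c$ is the same at both vertices by time reversal. The soft atoms interact with each other through the full Hamiltonian $H$, so no weak-coupling approximation is made.

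In the quasifree regime, the struck atom propagates for a time $t\sim1/qk_s$. Dimensional analysis then gives the size of each term relative to the IA.

- **Hamiltonian.** An operator of dimension $\Delta$ in $H_{\rm eff}$ has a coefficient of order $q^{2-\Delta}$ and contributes $(k_s/q)^{\Delta-1}$. The density ($\Delta=3$) enters at second order. The current and $\Phi^\dagger\Phi$ ($\Delta=4$) enter at third order.
- **Probe.** An operator in the probe contributes $(k_s/q)^{\Delta-3/2}$. Gradients of $\psi$ are absent, because Eq. (13) is exact for one atom, and time derivatives are removed by Eq. (8). Hence $\eta$ ($\Delta=7/2$) enters at second order. All other operators that lower the particle number by one have $\mathrm{Re}\,\Delta\geq9/2$.
- **Local terms.** A local term in $R$ contributes $(k_s/q)^{\Delta-2}$. One-body operators are again absent, so the contact enters at second order and all others later.

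Through second order, there are thus exactly three unknown coefficients: $\lambda_1$, $c$ and $d$. All three can be determined with two atoms. Efimov physics enters at this order only through the correlation functions of the state.

### C. Scaling functions

At zeroth order in $\lambda_1$ and $c$, the atom recoils freely and leaves a hole behind:

$$
R_0=\int_{\mathbf k}\int dx\,\frac{P(k,x)}{q(y-k_z)-x+i0}. \tag{14}
$$

We expand in $x/q$. For $x\gg k_s^2$, the function $P$ is governed by the OPE and varies with $k$ only on the scale $\sqrt x$. The expansion therefore fails only for $x\sim q^2$, and this region contributes to the local terms. We use Eq. (9) and $\int_{\mathbf k}h_k\,\delta(y-k_z)=\frac1{4\pi^2}\int_{|y|}^\infty dk\,k\,h_k$ to obtain, up to a local term,

$$
-\frac{\mathrm{Im}R_0}{\pi}=\frac{J_0}{q}-\frac{yK_{|y|}}{4\pi^2q^2}-\frac{\partial_y(yM_{|y|})}{8\pi^2q^3}+O(q^{-4}). \tag{15}
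$$

The terms linear in $c$ and $\lambda_1$ are already of second order. In them, the gas can be treated as frozen and the atom as moving on a straight line, $\langle\Psi(\mathbf r,t)\Psi^\dagger(0,0)\rangle=e^{-i\varepsilon_qt}\delta(\mathbf r-\mathbf qt)$, because corrections cost another factor $k_s/q$. We cut off path lengths below $\delta$, with $1/q\ll\delta\ll1/k_s$, and find

$$
R_1=-\frac{2ic}{q}\int_\delta^\infty\! ds\,e^{iys}K(s)-\frac{\lambda_1}{q^2}\int_\delta^\infty\! ds\int_\delta^\infty\! ds'\,e^{iy(s+s')}W(s,s'). \tag{16}
$$

In the second term, the atom travels a distance $s$, scatters forward, and travels a further distance $s'$.

Appendix A compares Eqs. (15) and (16) with the exact two-body response. The result is

$$
\lambda_1=2\tau_q,\qquad c=-\frac1{q^2}+\frac{i\tau_q}{2\pi q}\ln\frac{\delta}{s_q}.
$$

The logarithm in $c$, together with the $\delta$-dependent part of $d$, converts the integrals in Eq. (16) into finite parts:

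$$
R_1\to\frac{2i}{q^3}\hat K-\frac{2\tau_q}{q^2}\hat W .
$$

The remainder of $d$ adds $-\mathcal C/8\pi^2q^3$ to $S$. Collecting terms, we arrive at Eq. (5) with

$$
J_1(y)=-\frac{y\,K_{|y|}}{4\pi^2}, \tag{17}
$$

$$
J_2(y,\ln q)=-\frac{\partial_y(yM_{|y|})+\mathcal C}{8\pi^2}-\frac2\pi\,\mathrm{Re}\,\hat K(y)+\frac2\pi\,\mathrm{Im}\big[q\tau_q\hat W(y)\big]. \tag{18}
$$

The expansion holds at any fixed $y$ where these functions are smooth, which excludes $y=0$ in a condensate. Nothing has been expanded in $1/qa$, since the power counting uses only the bound $|q\tau_q|\le8\pi$, valid for all $a$.

The leading correction $J_1$ is odd in $y$ and does not vanish at unitarity. It contains no final-state interaction. The asymmetry of the Bragg spectrum therefore measures $K_k$, and with it the mean removal energy at each momentum.

The term $\hat K$ in Eq. (18) is an interference with the process in which the probe stops one member of a close pair, so that its partner emerges as the fast atom. The term $\hat W$ contains all rescattering at this order.

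Rescattering violates scaling logarithmically, because the struck atom may start arbitrarily close to another one. From Eq. (11) and the short-distance forms of $K$ and $W$,

$$
\frac{\partial\hat W}{\partial\ln q}=-\frac{\hat K}{2\pi},\qquad \frac{\partial\hat K}{\partial\ln q}=-\frac{\mathcal C}{4\pi}. \tag{19}
$$

Moreover, $\partial_y\mathrm{Re}\,\hat K=-\int_0^\infty ds\,sK(s)\sin ys=\pi J_1$. For $q|a|\gg1$ we have $q\tau_q=-8\pi i$, and Eq. (18) gives $\partial J_2/\partial\ln q=\mathcal C/2\pi^2+(8/\pi)\,\mathrm{Re}\,\hat K$. It follows that

$$
\frac{\partial^2J_2}{\partial y\,\partial\ln q}=8\,J_1(y). \tag{20}
$$

This evolution equation has no free parameter. Up to a constant background, it fixes the leading final-state effect from the measured asymmetry, in any phase and at any temperature.

## III. CHECKS AT LARGE MOMENTUM TRANSFER

### A. Crossover to the multiparticle regime

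For $q|a|\gg1$ and $Z>-1/2$, the OPE scaling function is [3,5,6]

$$
J_{\rm OPE}(Z)=\frac1{2\pi^2}\Big[\frac{w}{Z^2}+\frac{L}{Z+1}-\frac2w\big(L^2-\pi^2\Theta(-Z)\big)\Big], \tag{21}
$$

where $w=\sqrt{2Z+1}$ and $L=\ln[(Z+1+w)/|Z|]$. At small $Z$, it equals $J_{\rm sing}(Z)+O(Z\ln^2|Z|)$, with

$$
J_{\rm sing}(Z)=\frac1{2\pi^2}\Big[\frac1{Z^2}+\frac1Z-\frac12+\ln\frac2{|Z|}-2\ln^2\frac2{|Z|}+2\pi^2\Theta(-Z)\Big]. \tag{22}
$$

HZ matched the first of these six terms to the IA. Equation (5) must reproduce all of them.

For $|y|\gg k_s$, we insert the tails of $n_k$, $K_k$ and $M_k$, together with $W=\mathcal C/16\pi^2ss'$. With $\ell=\ln(q/|y|)-i\pi\Theta(-y)$, this gives $\hat K=-\mathcal C\ell/4\pi$ and $\hat W=\mathcal C\ell^2/16\pi^2$. Hence

$$
J_0\to\frac{\mathcal C}{8\pi^2y^2},\qquad J_1\to\frac{\mathcal C}{4\pi^2y},\qquad 
J_2\to\frac{\mathcal C}{2\pi^2}\Big[-\frac12+\mathrm{Re}\,\ell-2\,\mathrm{Re}\,\ell^2\Big].
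$$

The sum in Eq. (5) is then exactly $\mathcal CJ_{\rm sing}/q^3$, including the double logarithm and the step.

The two expansions can therefore be combined. At fixed $a$,

$$
S=\frac{J_0}{q}+\frac{J_1}{q^2}+\frac{J_2}{q^3}+\frac{\mathcal C}{q^3}\big[J_{\rm OPE}(Z)-J_{\rm sing}(Z)\big]+O(q^{-4}). \tag{23}
$$

To verify the error, consider first $|y|\lesssim k_s$. There the bracket is $O(Z\ln^2|Z|)$, and Eq. (23) reduces to Eq. (5).

For $k_s\ll|y|\lesssim q$, an operator of dimension $\Delta$ in the OPE generates terms $q^{-1-j}|y|^{j+2-\Delta}$ with $j=0,1,\dots$, up to logarithms and log-periodic factors. All terms with $j\le2$ are contained in Eq. (5), and all terms with $\Delta=4$ in $J_{\rm OPE}$. Their overlap is $J_{\rm sing}$. The remaining terms have $j\ge3$ and $\Delta\ge5$, so they are of the form $q^{-4}(|y|/q)^{j-3}|y|^{5-\Delta}=O(q^{-4})$.

Equation (23) thus holds on any closed, bounded interval of $Z>-1/2$, apart from the neighborhood of singular points of the $J_i$, such as the condensate line.

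### B. Weakly interacting Bose gas

The previous check involves only two atoms. To test the expansion in a many-body state, we consider a dilute condensate at zero temperature with $\xi^{-1}\ll q\ll a^{-1}$, where $\xi$ is the healing length. Here $\tau_q=4\pi a$ and $\mu=4\pi an$. Let $u_k$, $v_k<0$ and $E_k$ be the Bogoliubov amplitudes and energies.

Ordinary perturbation theory in the cubic vertex gives the amplitude for creating a fast atom $\mathbf q+\mathbf k$ and a phonon $-\mathbf k$:

$$
\mathcal A_k=v_k-\frac{\mu u_k}{q^2}+\frac{2\mu(u_k+v_k)}{qy}-\frac{2\mu v_k}{q^2}. \tag{24}
$$

The first two terms are $u_{|\mathbf q+\mathbf k|}v_k+v_{|\mathbf q+\mathbf k|}u_k$. In the third, the probe ejects a condensate atom, which then emits the phonon. In the fourth, the probe returns an atom with momentum $-\mathbf q$ to the condensate from a virtual three-quasiparticle state. To first order in these corrections,

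$$
\mathcal A_k^2=v_k^2+\frac{4\mu h_k}{qy}-\frac{2\mu\,v_k(u_k+2v_k)}{q^2},\qquad h_k=v_k(u_k+v_k). \tag{25}
$$

Energy conservation reads $q(y-k_z)=x_k+2\mu$, where $x_k=E_k+\varepsilon_k-\mu$ is the position of the pole of $P(k,x)$.

On the other hand, Wick's theorem gives

$$
K_k=\mu v_k(u_k+2v_k),\qquad W=nn_0+n_0\big[\tilde g(s+s')+h(s)+h(s')\big],
$$

where $n_0\simeq n$ is the condensate density and $\tilde g$ and $h$ are the Fourier transforms of $v_k^2$ and $h_k$. In Eq. (5), the term $\hat K$ then contributes $-2q^{-3}\int_{\mathbf k}K_k\delta(y-k_z)$, and $h$ contributes $4\mu q^{-2}y^{-1}\int_{\mathbf k}h_k\delta(y-k_z)$. These are the two corrections in Eq. (25). The term $\tilde g$ contributes $-2\mu J_0'/q^2$, which is the energy shift $2\mu$. The coefficients fixed with two atoms thus reproduce the many-body result.

## IV. LINE SHIFT AND WIDTH

In a condensed gas, $W\to nn_0$ at large distances, and Eq. (5) is singular at $y=0$. The condensate line is governed by times $t\sim q/n$, for which $\lambda_1nt\sim1$ and rescattering must be summed. We assume that the gas is in equilibrium. We also assume that its connected correlations decay integrably along the path of the fast atom, which excludes the critical point.

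By Eq. (13), the function $F(t)=\int d\omega\,e^{-i\omega t}S(\omega,q)$ is the average of $\psi^\dagger(\mathbf r,t)\,G(\mathbf r,t)\,\psi(0,0)$, integrated over $\mathbf r$. Here $G$ is the propagator of $\Psi$ in the fluctuating potential $U=\lambda_1\psi^\dagger\psi+\lambda_2\Phi^\dagger\Phi+\dots$. We expand $\ln F$ in cumulants of $U$.

- At zeroth order, $r\simeq qt$ is large, and $\langle\psi^\dagger(\mathbf r,t)\psi(0,0)\rangle\to n_0e^{i\mu t}$. Corrections fall at least as fast as $1/r\sim q^{-2}$.
- The first cumulant is $-it\langle U\rangle$, plus correlations of $U$ with the two end points. The latter last for a time $1/qk_s$ and are of order $\tau_q/q=O(q^{-2})$. The term $c$ in the probe is of the same size.
- The second cumulant contains two factors of $\tau_q$ and one correlation time $1/qk_s$, so it is $t\,O(q^{-3})$. Its hard part is already contained in $\lambda_1$ and $\lambda_2$. Higher cumulants are smaller.

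We conclude that $F(t)=n_0\,e^{-i(\omega_q-i\Gamma/2)t}\,[1+O(q^{-2})]$, or

$$
S=\frac{n_0}{\pi}\frac{\Gamma/2}{(\omega-\omega_q)^2+\Gamma^2/4},\qquad 
\omega_q-\frac{i\Gamma}2=\varepsilon_q-\mu+\lambda_1n+\lambda_2\mathcal C+O(q^{-3}). \tag{26}
$$

To leading order, the tail of this Lorentzian equals the contribution of $W=nn_0$ to Eq. (5), so the two regimes join. The pole is that of the single-particle Green's function, as expected in a condensate [19].

The combination $\lambda_1n+\lambda_2\mathcal C$ is the on-shell self-energy of a fast atom. For $q\gg k_s,1/|a|$, Nishida [Ref. 6, Eqs. (2.4) and (2.5)] found that it equals $2n\tau_q-f(q/\kappa_*)\,\mathcal C/q^2+O(q^{-3})$. The function $f$ is log-periodic, and he computed it numerically. This identifies $\lambda_2=-f/q^2$ and gives Eq. (6). Explicitly,

$$
\omega_q-\varepsilon_q=-\mu+\frac{8\pi na}{1+(qa/2)^2}-\frac{\mathcal C\,\mathrm{Re}f}{q^2},\qquad 
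\Gamma=\frac{8\pi na^2q}{1+(qa/2)^2}+\frac{2\,\mathcal C\,\mathrm{Im}f}{q^2}, \tag{27}
$$

with errors of order $q^{-3}$. For $q|a|\lesssim1$, the contact terms are still of order $\mathcal C/q^2$, but $f$ also depends on $qa$.

The dependence on $\kappa_*$ can be found in closed form. Let the trimer energies at unitarity be $-\kappa_*^2e^{-2\pi j/s_0}$, with integer $j$ and $s_0=1.00624$. Appendix B shows that

$$
f=f_0+ib\,\frac{e^{-\pi s_0}-e^{-2i\theta}}{1-e^{-\pi s_0}e^{-2i\theta}},\qquad \theta=s_0\ln\frac{q}{\sqrt3\,\kappa_*}, \tag{28}
$$

where $f_0$ is a constant and

$$
b=\frac{9\sqrt3\,\pi}{32}\,\frac{s_0\sinh\frac{\pi s_0}2}{\cosh\frac{\pi s_0}2+\frac{\pi s_0}2\sinh\frac{\pi s_0}2-\frac{4\pi}{3\sqrt3}\cosh\frac{\pi s_0}6}\simeq1.039 . \tag{29}
$$

The fraction in Eq. (28) has modulus one, so $f$ moves on a circle of radius $b$. Nishida reports that $\mathrm{Im}f$ ranges from $-13.3$ to $-11.2$. This corresponds to a radius $1.05\pm0.05$, in agreement with Eq. (29). We do not calculate the center $f_0$, which follows from his numerical solution.

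We can now see what Eq. (4) describes. In the time domain, with $s=qt$, the relevant terms of Eqs. (14) and (16) are

$$
e^{i\varepsilon_qt}F(t)\simeq g_1(s)+itK(s)-\frac{2i\tau_q}{q}\int_0^sds'\,W(s',s-s'), \tag{30}
$$

where $g_1$ is the one-body density matrix. At *short* distances, the two-body contributions are

$$
g_1=n-\frac{\mathcal Cs}{8\pi},\qquad K=-\frac{\mathcal C}{4\pi}\Big(\frac1s-\frac1a\Big),\qquad 
W=\frac{\mathcal C}{16\pi^2}\Big(\frac1s-\frac1a\Big)\Big(\frac1{s'}-\frac1a\Big).
$$

With these forms, the term linear in $t$ in Eq. (30) is exactly $-it\,n\Pi_{\rm HZ}$. At *long* distances, we have instead $g_1\to n_0$, $K\to\mu n_0$ and $W\to nn_0$, and the linear term is $-it\,n_0(2n\tau_q-\mu)$.

The quantity $\Pi_{\rm HZ}$ is thus a short-time slope, which controls the far wings of the spectrum. The position and width of the line are set by the long-time slope. The two shifts agree when $\mathcal C=(4\pi an)^2$ and $\mu=4\pi an$, where both reduce to Beliaev's result [11]. The term $-iq/8\pi$ in Eq. (4) comes from the tail of $n_k$ and does not broaden the line.

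The next order in the gas parameter decides between the two formulas. For $qa\ll1$ and $q\xi\to\infty$, we insert the Lee-Huang-Yang values of $\mu$ and $\mathcal C$ to find

$$
\frac{\omega_q-\varepsilon_q}{4\pi an}=1-\frac{32}{3}\sqrt{\frac{na^3}{\pi}},\qquad 
\frac{\mathrm{Re}\,\Pi_{\rm HZ}}{4\pi an}=1+\frac{64}{3}\sqrt{\frac{na^3}{\pi}}. \tag{31}
$$

The first expression is the perturbative result of Mohling and Sirlin [12], as quoted in Eq. (27) of Ref. [13]. The correction in the second has the opposite sign. Our Eq. (27) also confirms Ronen's conjecture [13] and extends it to arbitrary $na^3$.

Two limitations apply to experiments. Resolving the line requires a pulse duration and a lifetime of the gas longer than $1/\Gamma$. Moreover, Eq. (27) reduces to Beliaev's formula for a dilute gas. It therefore does not explain why the fitted resonances of Ref. [15] follow the Feynman relation for $qa\lesssim3$.

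## V. EXTENSION TO FERMI GASES

Consider the total density response of a two-component Fermi gas with equal masses. The operator analysis of Sec. II B is unchanged, except that spin symmetry allows separate couplings to singlet and triplet pairs. Triplet pairs do not interact and have no $1/r$ singularity. Singlet pairs have a symmetric orbital wave function, so Appendix A applies to them as it stands.

Equations (5), (17), (18), (20) and (23) therefore hold with three replacements:

1. The functions $n_k$, $K_k$ and $M_k$ are summed over spin, with $\Phi=g\psi_\downarrow\psi_\uparrow$, $\eta_\uparrow=\psi_\downarrow^\dagger\Phi$ and $\eta_\downarrow=-\psi_\uparrow^\dagger\Phi$.
2. The constant $\mathcal C$ is twice the usual contact density $\langle\Phi^\dagger\Phi\rangle$.
3. The density matrix is projected onto the singlet, $W(s,s')=\langle B^\dagger(s')B(-s)\rangle$, with $B(s)=[\psi_\downarrow(0)\psi_\uparrow(s\hat z)-\psi_\uparrow(0)\psi_\downarrow(s\hat z)]/\sqrt2$.

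There is no atomic condensate, so the regime of Sec. IV is absent.

## VI. SUMMARY AND CONCLUSIONS

We have extended the high-momentum theory of the dynamic structure factor by two orders. The first correction to the IA is a binding effect. Final-state interactions enter one order later, with a logarithm that obeys the evolution equation (20). Equation (23) covers the quasifree and multiparticle regimes with a single error estimate. The condensate line forms a third regime, in which the leading shift is set by the chemical potential and the contact appears only at order $q^{-2}$.

The many-body input consists of equal-time correlation functions, which can be computed without analytic continuation. Conversely, Bragg spectra at several large momenta determine $n_k$ and $K_k$ and allow a test of Eq. (20). The immediate vicinity of the pair threshold $Z=-1/2$ is not covered, and the next order of Eq. (5) will require three-body matching.

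## APPENDIX A: TWO-BODY MATCHING

Take two bosons with zero total momentum in an $s$-wave eigenstate of energy $E$. The relative wave function $\varphi(r)$ is real and normalized in a large box, with $\varphi\to N(1/r-1/a)$ at short distances. Omitting a common factor $1/V$, we have

$$
n_k=2\varphi_k^2,\quad P=n_k\,\delta(x-k^2+E),\quad \mathcal C=32\pi^2N^2,\quad K(s)=-8\pi N\varphi(s),\quad W=2\varphi(s)\varphi(s').
$$

The probe multiplies $\varphi$ by $2\cos(\mathbf q\cdot\mathbf r/2)$ and leaves the relative energy $p^2=q^2/4+qy+E$. The exact relative resolvent is $G_0+G_0|0\rangle\tau(p)\langle0|G_0$, where $|0\rangle$ is the position eigenstate at $r=0$ and $\tau(p)=4\pi/(a^{-1}+ip)$. Hence

$$
R=2\int_{\mathbf k}\frac{\varphi_k^2}{D_{\mathbf k}}+2\int_{\mathbf k}\frac{\varphi_k\,\varphi_{|\mathbf k+\mathbf q|}}{D_{\mathbf k}}+4\tau(p)A^2,\qquad A=\int_{\mathbf k}\frac{\varphi_k}{D_{\mathbf k}}, \tag{A1}
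$$

where $D_{\mathbf k}=p^2-(\mathbf k+\mathbf q/2)^2+i0=q(y-k_z)+E-k^2+i0$. We write $\varphi=Ne^{-\lambda r}/r+\varphi^{\rm reg}$ with $\lambda\sim k_s$, so that $\varphi^{\rm reg}_k=O(k^{-4})$.

*Rescattering term.* For the regular part, we may replace $1/D_{\mathbf k}$ by $-(i/q)\int_0^\infty ds\,e^{i(y-k_z)s}$, with an error $O(q^{-2})$ in $A$. For the singular part, we use $G_0(r)=-e^{ipr}/4\pi r$ and integrate exactly:

$$
A^{\rm sing}=-N\int_0^\infty\! dr\,e^{-(\lambda-ip)r}\,\frac{\sin(qr/2)}{qr/2}
=\frac{iN}{q}\ln\frac{\lambda-ip+iq/2}{\lambda-ip-iq/2}. \tag{A2}
$$

Since $p=q/2+y+O(1/q)$, this equals $-(iN/q)\ln[-iq/(\lambda-iy)]+O(q^{-2})$. The logarithm is precisely the finite part defined in Eq. (11). Thus

$$
A=-\frac iq\,\mathrm{Pf}\!\int_0^\infty\! ds\,e^{iys}\varphi(s)+O(q^{-2}). \tag{A3}
$$

Because $|\partial_p\tau|=|\tau|^2/4\pi$, we have $\tau(p)=\tau_q+O(q^{-2})$ uniformly in $a$. The last term of Eq. (A1) is therefore $-2\tau_q\hat W/q^2+O(q^{-4})$.

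*Exchange term.* The second integral in Eq. (A1) is symmetric under $\mathbf k\to-\mathbf k-\mathbf q$. Terms that contain $\varphi^{\rm reg}$ are dominated by the region where its argument is soft and the other factor equals $4\pi N/q^2$. They sum to

$$
\frac{16\pi N}{q^2}A^{\rm reg}=\frac{2i}{q^3}\hat K^{\rm reg}
$$

up to $O(q^{-4})$. For the product of the two singular parts, an angular integration over the sphere $|\mathbf k+\mathbf q/2|=p$ gives the following contribution to $S$:

$$
\frac{\mathcal C}{8\pi^2q\,(p^2+q^2/4+\lambda^2)}\ln\frac{(p+q/2)^2+\lambda^2}{(p-q/2)^2+\lambda^2}
=\frac{\mathcal C}{2\pi^2q^3}\ln\frac{q}{\sqrt{y^2+\lambda^2}}+O(q^{-4}). \tag{A4}
$$

This equals $-2\,\mathrm{Re}\,\hat K^{\rm sing}/\pi q^3$, with no additional constant. The full exchange contribution to $S$ is thus $-2\,\mathrm{Re}\,\hat K/\pi q^3$.

*Direct term.* The first integral in Eq. (A1) contributes

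$$
\frac1{4\pi^2q}\int_{|k_-|}^{k_+}dk\,k\,n_k,\qquad k_\pm=p\pm q/2 \tag{A5}
$$

to $S$. The lower limit solves $k_-=y-x(k_-)/q$, with $x(k)=k^2-E$. For $I(k)=\int_{|k|}^\infty dk'\,k'n_{k'}$, Lagrange inversion gives

$$
I(k_-)=I(y)+\frac{y\,n_{|y|}\,x(y)}{q}-\frac{\partial_y\big[y\,n_{|y|}\,x(y)^2\big]}{2q^2}+O(q^{-3}).
$$

This reproduces Eq. (15). The upper limit $k_+=q+O(k_s)$ cuts off the tail $\mathcal C/k^4$ and adds $-\mathcal C/8\pi^2q^3$.

The three structures $\hat W$, $\hat K$ and the constant depend differently on $y$. Comparison with Eq. (16) therefore fixes $\lambda_1$, $c$ and the part of $d$ that enters $S$, with the values stated in Sec. II C.

## APPENDIX B: EFIMOV CONTRIBUTION TO THE LINE

The coefficient $\lambda_2$ is the forward amplitude for an atom with momentum $\mathbf q$ and a pair with zero energy and momentum, minus two-body terms that do not depend on $\kappa_*$. The center-of-mass energy is $k^2=q^2/3$. We use the standard hyperspherical solution at unitarity [20], with

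$$
\mathbf r=\mathbf x_1-\mathbf x_2,\qquad \boldsymbol\rho=\frac{2\mathbf x_3-\mathbf x_1-\mathbf x_2}{\sqrt3},\qquad \varrho^2=r^2+\rho^2,\qquad \tan\alpha=r/\rho .
$$

Only the Efimov channel depends on $\kappa_*$. Its angular function is $\chi_{s_0}$, where

$$
\chi_\nu=\sum_{\text{3 pairs}}\frac{\sinh[\nu(\pi/2-\alpha)]}{\sin2\alpha}.
$$

Near $\alpha=0$, we have $2\alpha\chi_\nu=\sinh(\pi\nu/2)-\alpha D(\nu)+O(\alpha^2)$, with

$$
D(\nu)=\nu\cosh\frac{\pi\nu}2-\frac8{\sqrt3}\sinh\frac{\pi\nu}6,\qquad D(s_0)=0 .
$$

The angular measure is $\frac14\sin^22\alpha\,d\alpha\,d\hat r\,d\hat\rho$. Green's identity, with one boundary term for each pair, gives

$$
(\nu^2-s_0^2)\langle\chi_\nu|\chi_{s_0}\rangle=12\pi^2D(\nu)\sinh\frac{\pi s_0}2 .
$$

Taking $\nu\to s_0$, we obtain

$$
\|\chi_{s_0}\|^2=\frac{6\pi^2}{s_0}D'(s_0)\sinh\frac{\pi s_0}2 . \tag{B1}
$$

The radial function must behave at short distances like the trimer wave function, the modified Bessel function $\mathsf K_{is_0}(\kappa_*\varrho)$. In terms of Bessel functions $\mathsf J$, it is therefore proportional to

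$$
e^{i\theta}\mathsf J_{-is_0}(k\varrho)-e^{-i\theta}\mathsf J_{is_0}(k\varrho),\qquad \theta=s_0\ln(k/\kappa_*).
$$

Let $h_\pm(z)\to\sqrt{2/\pi z}\,e^{\pm i(z-\pi/4)}$ be the outgoing and incoming solutions. Using $2\mathsf J_{\pm is_0}=e^{\pm\pi s_0/2}h_++e^{\mp\pi s_0/2}h_-$, the radial function becomes $h_-+\mathcal S h_+$, with

$$
\mathcal S=\frac{e^{-\pi s_0}-e^{-2i\theta}}{1-e^{-\pi s_0}e^{-2i\theta}}. \tag{B2}
$$

The radial Green's function is $-\frac{i\pi}4[h_-+\mathcal Sh_+](k\varrho_<)\,h_+(k\varrho_>)$. The part of the three-body resolvent that depends on $\kappa_*$ is thus separable:

$$
-\frac{i\pi}{4}\,\mathcal S\,\frac{u(\mathbf r,\boldsymbol\rho)\,u(\mathbf r',\boldsymbol\rho')}{\|\chi_{s_0}\|^2},\qquad u=\frac{h_+(k\varrho)\,\chi_{s_0}}{\varrho^2}. \tag{B3}
$$

By Eq. (7), the amplitude for annihilating an atom and a pair in the state $u$ is

$$
\mathcal B=-4\pi\sqrt6\,\Big(\frac{\sqrt3}2\Big)^{3/2}\int d^3\rho\,e^{-i\mathbf p\cdot\boldsymbol\rho}\lim_{r\to0}ru,\qquad 
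\lim_{r\to0}ru=\sinh\frac{\pi s_0}2\,\frac{h_+(k\rho)}{2\rho}.
$$

The factor $\sqrt6$ comes from Bose symmetry, and the power of $\sqrt3/2$ from the rescaling of $\boldsymbol\rho$. The internal energy of the pair is $\epsilon=k^2-p^2$. As $\epsilon\to0$, the integral is dominated by large $\rho$ and tends to $(2\pi i/k\sqrt\epsilon)\sinh(\pi s_0/2)$.

The external pair propagator is $2\tau=8\pi/i\sqrt\epsilon$. Amputating it leaves the finite limit

$$
\frac{\mathcal B}{2\tau}\to\pi\sqrt6\,\Big(\frac{\sqrt3}2\Big)^{3/2}\frac{\sinh(\pi s_0/2)}{k}.
$$

Inserting this on both sides of Eq. (B3) and using Eq. (B1), we find that the $\kappa_*$-dependent part of $\lambda_2$ is

$$
-\frac{i\pi}{4}\,\frac{3\sqrt3}{8}\,\frac{s_0\sinh(\pi s_0/2)}{D'(s_0)}\,\frac{\mathcal S}{k^2}=-\frac{ib\,\mathcal S}{q^2}.
$$

Since $f=-q^2\lambda_2$, this gives Eqs. (28) and (29).
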